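\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathfrak S}
\newcommand{\uu}{\mathbf u}
\newcommand{\And}{\mathcal A}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\pk}{\mathrm{pk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\da}{\mathrm{da}}
\newcommand{\dd}{\mathrm{dd}}
\newcommand{\cpk}{\mathrm{cpk}}
\newcommand{\cval}{\mathrm{cval}}
\newcommand{\cda}{\mathrm{cda}}
\newcommand{\cdd}{\mathrm{cdd}}
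\newcommand{\lmax}{\mathrm{lmax}}
\newcommand{\rmax}{\mathrm{rmax}}
\newcommand{\lmaxpk}{\mathrm{lmaxpk}}
\newcommand{\rmaxpk}{\mathrm{rmaxpk}}
\newcommand{\lmaxda}{\mathrm{lmaxda}}
\newcommand{\rmaxdd}{\mathrm{rmaxdd}}
\newcommand{\rmin}{\mathrm{rmin}}
\newcommand{\rminda}{\mathrm{rminda}}

\begin{document}

\title[One recurrence for $(\alpha,t)$-Eulerian polynomials]
{One recurrence for the variations of $(\alpha,t)$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024 Xu and Zeng proved a connection formula between a nine-variable Eulerian polynomial, defined by linear statistics of permutations, and the cycle $(\alpha,t)$-Eulerian polynomial of Carlitz and Scoville. We give a short, self-contained proof by showing that both sides satisfy one recurrence. On the linear side we delete the factor between the two largest letters, and on the cyclic side we delete the cycle containing~$1$. The same recurrence gives the exponential generating function and the three interpretations of the normalised $\gamma$-vector by Andr\'e and cycle Andr\'e permutations.
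\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sn_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. The Eulerian polynomials count $\Sn_n$ by descents, which are read from the one-line notation, and also by excedances, which are read from the cycles~\cite{FS70}. This paper concerns a multivariate form of that coincidence.

On the cyclic side, write $\exc(\sigma)$, $\drop(\sigma)$ and $\fix(\sigma)$ for the numbers of $i$ with $\sigma(i)>i$, $\sigma(i)<i$ and $\sigma(i)=i$, and $\cyc(\sigma)$ for the number of cycles. The \emph{cycle $(\alpha,t)$-Eulerian polynomials} of Carlitz and Scoville~\cite{CS77} are
\begin{equation}\label{eq:Acyc}
A_n^{\cyc}(x,y,t\,|\,\alpha)=\sum_{\sigma\in\Sn_n}x^{\exc(\sigma)}y^{\drop(\sigma)}t^{\fix(\sigma)}\alpha^{\cyc(\sigma)}.
\end{equation}

On the linear side, a \emph{word} is a sequence $w=w_1\cdots w_k$ of distinct positive integers. Its numbers of adjacent increasing and decreasing pairs are $\asc(w)$ and $\des(w)$. Put $w_0=w_{k+1}=0$. The \emph{type} of the letter $w_i$ is
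\begin{itemize}
\item \emph{peak} (\textbf{pk}) when both neighbours are smaller;
\item \emph{valley} (\textbf{val}) when both neighbours are larger;
\item \emph{double ascent} (\textbf{da}) when $w_{i-1}<w_i<w_{i+1}$;
\item \emph{double descent} (\textbf{dd}) when $w_{i-1}>w_i>w_{i+1}$.
\end{itemize}
A \emph{left-to-right maximum} (\textbf{lmax}) exceeds all letters before it, and a \emph{right-to-left maximum} (\textbf{rmax}) exceeds all letters after it. We call both \emph{records}. The statistics $\lmaxpk$, $\lmaxda$, $\rmaxpk$ and $\rmaxdd$ count the records of the indicated side and type.

A non-fixed point $i$ of a permutation $\sigma$ has a \emph{cyclic type} (\textbf{cpk}, \textbf{cval}, \textbf{cda} or \textbf{cdd}), defined in the same way with left neighbour $\sigma^{-1}(i)$ and right neighbour $\sigma(i)$. Peaks and valleys alternate along a nonempty word and around a cycle, so
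\begin{subequations}\label{eq:rel}
\begin{align}
\pk&=\val+1, & \asc&=\val+\da, & \des&=\val+\dd,\label{eq:rel-lin}\\
\cpk&=\cval, & \exc&=\cpk+\cda, & \drop&=\cpk+\cdd.\label{eq:rel-cyc}
\end{align}
\end{subequations}

Let $\uu=(u_1,u_2,u_3,u_4)$. Extending work of Carlitz--Scoville~\cite{CS74}, Ji~\cite{Ji25} and Ji--Lin~\cite{JL23}, Xu and Zeng~\cite{XZ24} introduced
\begin{multline}\label{eq:A}
A_n(\uu,f,g,t\,|\,\alpha,\beta)=\sum_{\sigma\in\Sn_{n+1}}(u_1u_2)^{\val(\sigma)}u_3^{\da(\sigma)}u_4^{\dd(\sigma)}f^{\lmaxpk(\sigma)-1}g^{\rmaxpk(\sigma)-1}\\
\times t^{\lmaxda(\sigma)+\rmaxdd(\sigma)}\alpha^{\lmax(\sigma)-1}\beta^{\rmax(\sigma)-1}.
\end{multline}
We also put
\begin{equation}\label{eq:C}
C_n(\uu,t\,|\,\alpha)=\sum_{\sigma\in\Sn_n}(u_1u_2)^{\cpk(\sigma)}u_3^{\cda(\sigma)}u_4^{\cdd(\sigma)}t^{\fix(\sigma)}\alpha^{\cyc(\sigma)}.
\end{equation}
The three main results of~\cite{XZ24} are as follows. The second is the connection formula.

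\begin{theorem}[Xu--Zeng]\label{thm:1}
For $xy=u_1u_2$ and $x+y=u_3+u_4$,
\begin{equation}
A_n^{\cyc}(x,y,t\,|\,\alpha)=C_n(\uu,t\,|\,\alpha).
\end{equation}
\end{theorem}

\begin{theorem}[Xu--Zeng]\label{thm:2}
For $xy=u_1u_2$ and $x+y=u_3+u_4$,
\begin{equation}\label{eq:connection}
A_n(\uu,f,g,t\,|\,\alpha,\beta)=A_n^{\cyc}\Bigl(x,y,\frac{\alpha u_3+\beta u_4}{\alpha f+\beta g}\,t\,\Big|\,\alpha f+\beta g\Bigr).
\end{equation}
\end{theorem}

Since $\fix\le\cyc$, the denominator in~\eqref{eq:connection} cancels, and both sides are polynomials.

\begin{theorem}[Xu--Zeng]\label{thm:3}
For $xy=u_1u_2$ and $x+y=u_3+u_4$,
\begin{equation}
\sum_{n\ge0}A_n(\uu,f,g,t\,|\,\alpha,\beta)\frac{z^n}{n!}
=e^{(\alpha u_3+\beta u_4)tz}\left(\frac{x-y}{xe^{yz}-ye^{xz}}\right)^{\alpha f+\beta g}.
\end{equation}
\end{theorem}

The original proof of Theorem~\ref{thm:2} first obtains Theorem~\ref{thm:1} from the cyclic valley-hopping action of Cooper, Jones and Zhuang~\cite{CJZ20}. It then colours the cycles with two colours and applies two versions of Foata's fundamental transformation. Theorem~\ref{thm:3} is deduced from the known generating function of~\eqref{eq:Acyc}. Theorem~\ref{thm:1} also follows from a generating function of Zeng~\cite{Ze93}.

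A second route to Theorem~\ref{thm:2} is provided by~\cite[Theorem~2.1]{XZ26}. There the Fran\c{c}on--Viennot bijection yields a continued fraction for a refinement of~\eqref{eq:A}, which can be specialised and compared with the one in~\cite{Ze93}. For $f=g=t=1$, Theorem~\ref{thm:3} is due to Ji~\cite{Ji25}, who used context-free grammars.

Our proof uses only induction. Define polynomials $P_n(p,s;a,c)$ by $P_0=1$ and
\begin{equation}\label{eq:rec}
P_{n+1}(a,c)=a\,P_n(a,c)+cp\sum_{k=1}^n\binom nk P_{k-1}(s,2)\,P_{n-k}(a,c)\qquad(n\ge0),
\end{equation}
where we omit the first two arguments when they are $p,s$. Thus
\begin{gather*}
P_1=a,\qquad P_2=a^2+cp,\qquad P_3=a^3+3acp+cps,\\
P_4=a^4+6a^2cp+4acps+cps^2+(3c^2+2c)p^2.
\end{gather*}

\begin{theorem}\label{thm:rec}
Let $p=u_1u_2$ and $s=u_3+u_4$. For every $n\ge0$,
\begin{subequations}
\begin{align}
A_n(\uu,f,g,t\,|\,\alpha,\beta)&=P_n\bigl((\alpha u_3+\beta u_4)t,\ \alpha f+\beta g\bigr),\label{eq:lin}\\
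C_n(\uu,t\,|\,\alpha)&=P_n(\alpha t,\ \alpha).\label{eq:cyc}
\end{align}
\end{subequations}
\end{theorem}

Theorems~\ref{thm:1} and~\ref{thm:2} follow from this by substitution.

The closest earlier arguments are those of Dong, Lin and Pan~\cite{DLP24} and of Chen and Fu~\cite{CF24}, both for $f=g=t=1$. Dong, Lin and Pan cut a permutation into blocks at all its records. They then apply Gessel's exponential formula and quote the generating function of a block. Chen and Fu encode such blocks as a forest, in which a root has weight $x\beta+y\alpha$ or $\alpha+\beta$, and treat the inside of the blocks by a group action. The factor that we delete is one of these blocks, and deleting one cycle is a standard device.

The simplification is to remove a single block and to observe that its inside is counted by the same polynomial $P_{k-1}$, evaluated at $(a,c)=(s,2)$. The recurrence therefore closes on itself, and the induction shows that $u_3$ and $u_4$ enter a block only through their sum. This replaces the group action, the Motzkin path encoding or the quoted generating function in the earlier proofs.

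In Section~\ref{sec:app} we deduce Theorem~\ref{thm:3} from Theorem~\ref{thm:rec} and state the result of~\cite{XZ24} on normalised $\gamma$-vectors (Theorem~\ref{thm:andre}). Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:app}, contains the whole proof of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:rec}. Theorem~\ref{thm:andre} is proved in Section~\ref{sec:andre}, and Section~\ref{sec:open} raises a question.

\section{Applications of the recurrence}\label{sec:app}

\subsection{Exponential generating function: Proof of Theorem~\ref{thm:3}}
Let $x,y,a,c$ be indeterminates, $p=xy$ and $s=x+y$. Put
\[
H=\frac{xe^{yz}-ye^{xz}}{x-y},\qquad V=-\frac{H'}{H},\qquad
F_{a,c}=e^{az}H^{-c}=\sum_{n\ge0}Q_n(a,c)\frac{z^n}{n!},
\]
where a prime denotes $d/dz$. The series $H$ has coefficients in $\mathbb Q[x,y]$, with $H(0)=1$ and $H'(0)=0$. Expanding the products gives $(H')^2-HH''=pe^{sz}$. Hence
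\[
V(0)=0,\qquad V'=pe^{sz}H^{-2}=pF_{s,2},\qquad F_{a,c}'=(a+cV)F_{a,c}.
\]
The first two equations say that $V=p\sum_{k\ge1}Q_{k-1}(s,2)z^k/k!$. The coefficient of $z^n/n!$ in the third is then~\eqref{eq:rec} for $Q_n$. As $Q_0=1$, we have $Q_n=P_n$, and~\eqref{eq:lin} gives Theorem~\ref{thm:3}.\qed

\begin{remark}
The equation $V''=(s+2V)V'$, which is the case $(a,c)=(s,2)$, is the derivative of the classical Riccati equation $V'=p+sV+V^2$ for permutations counted by the four types of letters; compare~\cite{CS74}.
\end{remark}

\subsection{$\gamma$-vectors and cycle Andr\'e permutations}
By induction, $P_n$ has nonnegative integer coefficients and is homogeneous of degree $n$ when $p,s,a,c$ have degrees $2,1,1,0$. By~\eqref{eq:lin},
\begin{equation}\label{eq:gamma}
A_n\bigl((x,y,x,y),f,g,t\,|\,\alpha,\alpha\bigr)=P_n\bigl(xy,\,x+y;\ \alpha t(x+y),\ \alpha(f+g)\bigr).
\end{equation}
So this polynomial is \emph{$\gamma$-positive}: its coefficients in the basis $(xy)^j(x+y)^{n-2j}$ lie in $\mathbb N[\alpha,t,f,g]$. The case $(f,g)=(0,1)$ is the $(\alpha,t)$-binomial-Eulerian polynomial of~\cite{XZ24}. By~\eqref{eq:rel-lin}, the case $f=g=1$ is the \emph{$(\alpha,t)$-Eulerian polynomial}
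\[
A_n(x,y,t\,|\,\alpha)=\sum_{\sigma\in\Sn_{n+1}}x^{\asc(\sigma)}y^{\des(\sigma)}t^{\lmaxda(\sigma)+\rmaxdd(\sigma)}\alpha^{\lmax(\sigma)+\rmax(\sigma)-2}.
\]
Its \emph{normalised $\gamma$-coefficients} $d_{n,j}(\alpha,t)$ are defined by
\begin{equation}\label{eq:d}
A_n(x,y,t\,|\,\alpha)=\sum_{j=0}^{\lfloor n/2\rfloor}2^jd_{n,j}(\alpha,t)(xy)^j(x+y)^{n-2j}.
\end{equation}

\begin{definition}[see~\cite{FH16}]\label{def:andre}
Words of length at most one are \emph{Andr\'e words} of both kinds. Write a longer word as $v\,m\,v'$, where $m$ is its least letter. It is an Andr\'e word of the \emph{first} (resp.\ \emph{second}) \emph{kind} if $v$ and $v'$ are of that kind and $v'$ contains the largest (resp.\ smallest) letter of $vv'$.
\end{definition}

This is the recursive form of the definition by $x$-factorizations used in~\cite{XZ24}. Let $\And_n^1$ and $\And_n^2$ be the sets of Andr\'e words of the two kinds in $\Sn_n$. Let $\CA_n$ be the set of \emph{cycle Andr\'e permutations} of $[n]$: those in which every cycle, written $(m,w_1,\dots,w_k)$ with its least element first, has $w_1\cdots w_k$ an Andr\'e word of the first kind. A \emph{right-to-left minimum} (\textbf{rmin}) is a letter smaller than all letters after it, and $\rminda$ counts those that are double ascents.

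\begin{theorem}[{Xu--Zeng~\cite[Theorem~2.9]{XZ24}}]\label{thm:andre}
For $0\le j\le\lfloor n/2\rfloor$ and $i=1,2$,
\begin{equation}
d_{n,j}(\alpha,t)=\sum_{\substack{\sigma\in\And^i_{n+1}\\ \des(\sigma)=j}}t^{\rminda(\sigma)}\alpha^{\rmin(\sigma)-1}
=\sum_{\substack{\sigma\in\CA_n\\ \drop(\sigma)=j}}t^{\fix(\sigma)}\alpha^{\cyc(\sigma)}.
\end{equation}
\end{theorem}

The proof in~\cite{XZ24} uses generating functions and two bijections, one of them built from commuting operators on Andr\'e trees. A combinatorial proof of the cycle Andr\'e interpretation was later given in~\cite{DLP25}. Here all three interpretations are read from~\eqref{eq:rec}.

\section{Deleting one block: Proof of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}\label{sec:proof}

Throughout this section $p=u_1u_2$ and $s=u_3+u_4$. All our statistics depend only on the relative order of the letters, so in any of our sums $[k]$ may be replaced by another set of $k$ letters. Since $\pk=\val+1$, for $k\ge1$ we have
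\begin{equation}\label{eq:B}
B_k:=\sum_{w\in\Sn_k}p^{\pk(w)}u_3^{\da(w)}u_4^{\dd(w)}=p\,A_{k-1}(\uu,1,1,1\,|\,1,1).
\end{equation}

\subsection{The two largest letters: Proof of~\eqref{eq:lin}}
Write $A_n$ for~\eqref{eq:A}, and put $a=(\alpha u_3+\beta u_4)t$ and $c=\alpha f+\beta g$. The summand in~\eqref{eq:A} is a product of weights of letters. The largest letter has weight~$1$, and the other letters have the following weights (a dash marks an impossible case).
\[
\begin{array}{l|cccc}
 &\val&\da&\dd&\pk\\ \hline
\text{not a record}&p&u_3&u_4&1\\
\text{left-to-right maximum}&-&\alpha tu_3&-&\alpha f\\
\text{right-to-left maximum}&-&-&\beta tu_4&\beta g
\end{array}
\]

Let $m=n+1$ and $M=n+2$. Each $\sigma\in\Sn_{n+2}$ has exactly one of the forms
\[
\sigma=L\,m\,w\,M\,R\qquad\text{or}\qquad\sigma=L\,M\,w\,m\,R,
\]
where $L,w,R$ may be empty. Put $\tau=L\,M\,R$. To choose $\sigma$ is to choose one of the two forms, a subset of $[n]$ of some size $k$, an ordering $w$ of this subset, and an ordering $\tau$ of the $n+1-k$ remaining letters other than $m$. The weight splits into three independent factors.
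\begin{itemize}
\item \emph{The letters of $\tau$.} A letter of $L$ or $R$ is smaller than both $m$ and $M$, so it has the same type and record status in $\sigma$ as in $\tau$. Summing over $\tau$ gives $A_{n-k}$.
\item \emph{The letter $m$.} It is a left-to-right maximum in the first form and a right-to-left maximum in the second. If $k=0$, it is respectively a double ascent or a double descent, and the two weights add up to $a$. If $k\ge1$, it is a peak, and they add up to $c$.
\item \emph{The letters of $w$, when $k\ge1$.} The word $w$ lies between two larger letters, so it contains no record. Reverse $w$ and replace its $i$th smallest letter by its $i$th largest, for every $i$. This involution turns the valleys of $\sigma$ inside $w$ into the peaks of the new word (bordered by zeros), and preserves the numbers of double ascents and double descents. Summing over $w$ gives $B_k$.
\end{itemize}
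Therefore $A_0=1$ and
\begin{equation}\label{eq:Arec}
A_{n+1}=aA_n+c\sum_{k=1}^n\binom nk B_kA_{n-k}.
\end{equation}
Suppose that~\eqref{eq:lin} holds, as an identity in all nine variables, for indices at most $n$. Setting $f=g=t=\alpha=\beta=1$ turns $(a,c)$ into $(s,2)$, so~\eqref{eq:B} gives
\begin{equation}\label{eq:BP}
B_k=p\,P_{k-1}(s,2)
\end{equation}
for $1\le k\le n$. The right side of~\eqref{eq:Arec} is now that of~\eqref{eq:rec}. This proves~\eqref{eq:lin}, and with it~\eqref{eq:BP} for all $k\ge1$.\qed

\begin{example}
For $\sigma=2\,\mathbf7\,3\,5\,1\,\mathbf8\,6\,4$ we have $w=351$ and $\tau=2864$. The weights of $\tau$, $m=7$ and $w$ are $(\alpha tu_3)(\beta tu_4)^2$, $\alpha f$ and $p^2$. The involution sends $351$ to $513$, which has two peaks.
\end{example}

\subsection{The cycle of the smallest letter: Proof of~\eqref{eq:cyc}}
Write $C_n$ for~\eqref{eq:C}. In a permutation of $[n+1]$, let $(1,w_1,\dots,w_k)$ be the cycle containing~$1$. If $k=0$, it has weight $\alpha t$. If $k\ge1$, then $1$ is a cycle valley, and the cyclic type of $w_i$ is its type in the word $w_1\cdots w_k$, because $1$ plays the role of both bordering zeros. The cycles on a given set of letters thus have total weight $\alpha B_k$. The other cycles form an arbitrary permutation of the remaining $n-k$ letters. Hence $C_0=1$ and
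\[
C_{n+1}=\alpha t\,C_n+\alpha\sum_{k=1}^n\binom nk B_kC_{n-k}.
\]
By~\eqref{eq:BP}, this is~\eqref{eq:rec} with $(a,c)=(\alpha t,\alpha)$.\qed

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
By~\eqref{eq:rel-cyc} and~\eqref{eq:cyc},
\begin{equation}\label{eq:AcycP}
A_n^{\cyc}(x,y,t\,|\,\alpha)=C_n\bigl((x,y,x,y),t\,|\,\alpha\bigr)=P_n(xy,\,x+y;\ \alpha t,\ \alpha).
\end{equation}
Let $xy=p$ and $x+y=s$. Comparison with~\eqref{eq:cyc} gives Theorem~\ref{thm:1}. Replacing $(t,\alpha)$ by $(a/c,c)$ in~\eqref{eq:AcycP} gives $A_n^{\cyc}(x,y,a/c\,|\,c)=P_n(a,c)$, and comparison with~\eqref{eq:lin} gives Theorem~\ref{thm:2}.\qed

\section{Andr\'e and cycle Andr\'e permutations: Proof of Theorem~\ref{thm:andre}}\label{sec:andre}

Put $D_n(\alpha,t)=\sum_jd_{n,j}(\alpha,t)q^j$. By~\eqref{eq:gamma}, \eqref{eq:d} and the homogeneity of $P_n$, we have $D_n(\alpha,t)=P_n(q/2,\,1;\ \alpha t,\ 2\alpha)$. So~\eqref{eq:rec} becomes $D_0=1$ and
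\begin{equation}\label{eq:Drec}
D_{n+1}(\alpha,t)=\alpha t\,D_n(\alpha,t)+\alpha q\sum_{k=1}^n\binom nk D_{k-1}(1,1)\,D_{n-k}(\alpha,t).
\end{equation}
This recurrence determines $D_n$. We check it for each model, using the classical decomposition at the least letter; see~\cite{FH16} and~\cite[Section~4.2]{XZ24} for the case $\alpha=t=1$.

\subsection{Andr\'e permutations of either kind}
Fix $i\in\{1,2\}$ and let
\[
E_n(\alpha,t)=\sum_{\sigma\in\And^i_{n+1}}q^{\des(\sigma)}t^{\rminda(\sigma)}\alpha^{\rmin(\sigma)-1},
\]
so that $E_0=1$. Write $\sigma\in\And^i_{n+2}$ as $v\,1\,v'$. By Definition~\ref{def:andre}, $v$ and $v'$ are arbitrary Andr\'e words of kind $i$, except that one prescribed letter must lie in $v'$, namely $n+2$ if $i=1$ and $2$ if $i=2$. In either case there are $\binom nk$ choices for the set of letters of $v$ when $v$ has length $k$.

The right-to-left minima of $\sigma$ are $1$ and those of $v'$, and each letter of $v'$ has the same type in $\sigma$ as in $v'$. Summing over $v'$ thus gives $E_{n-k}(\alpha,t)$, and it remains to account for $v\,1$. If $k=0$, then $1$ is a double ascent and contributes $\alpha t$. If $k\ge1$, then $1$ is a valley, and $v\,1$ contributes $\alpha q^{\des(v)+1}$, whose sum over $v$ is $\alpha qE_{k-1}(1,1)$. Hence $E_n$ satisfies~\eqref{eq:Drec}, and $E_n=D_n$.

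\subsection{Cycle Andr\'e permutations}
Give $\sigma\in\CA_{n+1}$ the weight $q^{\drop(\sigma)}t^{\fix(\sigma)}\alpha^{\cyc(\sigma)}$, and delete its cycle $(1,w_1,\dots,w_k)$. What remains is an arbitrary cycle Andr\'e permutation of $n-k$ letters. The deleted cycle has weight $\alpha t$ if $k=0$ and $\alpha q^{\des(w)+1}$ if $k\ge1$. By the previous subsection with $i=1$, the latter weights sum to $\alpha qD_{k-1}(1,1)$ on each of the $\binom nk$ sets of letters. So the total weight of $\CA_n$, which is $1$ for $n=0$, satisfies the same recurrence as $D_n(\alpha,t)$ and equals it. Taking coefficients of $q^j$ proves Theorem~\ref{thm:andre}.\qed

\section{An open problem}\label{sec:open}

In~\cite{XZ26} the polynomial~\eqref{eq:A} is refined by the pattern statistics $31\text{-}2$ and $2\text{-}13$. These compare letters of $w$ with letters of $\tau$, so the weight no longer splits as in Section~\ref{sec:proof}, and our argument does not cover that refinement.

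\begin{problem}
Find an analogue of~\eqref{eq:rec} that keeps track of these two statistics.
\end{problem}

\end{document}
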